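\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\GL{\mathrm{GL}}
\def\Li{\mathrm{Li}}
\def\QQ{\mathbb{Q}}
\def\kk{\mathbf{k}}
\def\bl{\mathbf{l}}
\def\MM{\mathfrak{M}}
\def\WW{\mathcal{W}}
\def\XX{\mathcal{X}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\mot{\mathfrak{m}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{On special values of Arakawa--Kaneko zeta-functions associated with $\GL_2(\mathbb{C})$ and the dimensions of their spans}
\author{Claude}
\date{Autonomous unpublished manuscript}
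\maketitle

\begin{abstract}
We study the values at positive integers of multiple Arakawa--Kaneko zeta-functions attached to a one-parameter family in $\GL_2(\mathbb{C})$. As functions of the parameter, they span Chapoton's algebra of multiple $T$-values with one parameter. We prove that its dimension in weight $n$ lies between $1.575^n$ and $1.826^n$ for large $n$, and we determine its part of maximal polylogarithmic depth in every even weight. For the motivic multiple $T$-values of Kaneko and Tsumura, we determine the maximally ramified part in every even weight and even depth, which gives the lower bound $1.433^n$. Both exact formulas come from free commutative nonassociative algebras.
\end{abstract}

\section{Introduction}\label{sec-1}

For an index $\kk=(k_1,\ldots,k_r)\in\mathbb{Z}_{\geq1}^r$ of weight $|\kk|=k_1+\cdots+k_r$ and depth $r$, Arakawa and Kaneko \cite{AK} introduced
\begin{equation}\label{1-1}
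\xi(\kk;s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\frac{\Li_\kk(1-e^{-t})}{e^t-1}\,dt,
\qquad
\Li_\kk(z)=\sum_{0<m_1<\cdots<m_r}\frac{z^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}.
\end{equation}
This function links two kinds of numbers. Poly-Bernoulli numbers appear at non-positive integers, and multiple zeta values appear at positive integers (see \cite{AK,KT1}).

Komori and Tsumura \cite{KoT} replaced $1-e^{-t}$ by a M\"obius transform of $e^t$. Write $gz=j_N(g,z)/j_D(g,z)$, where $j_N$ and $j_D$ are the linear polynomials given by the rows of $g\in\GL_2(\mathbb{C})$. Their function is
\begin{equation}\label{1-2}
\xi_D(u,s;y,w;g)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-wt}\frac{\Phi(ge^t,u,y)}{j_D(g,e^t)}\,dt,
\end{equation}
where $\Phi$ is the Lerch transcendent. They obtained difference and duality relations and applied them at non-positive integers.

At positive integers, the matrix with $ge^t=\tanh(t/2)$ has received the most attention. It led Kaneko and Tsumura \cite{KT2,KT3} to the multiple $T$-values
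\begin{equation*}
T(\kk)=2^r\sum_{\substack{0<m_1<\cdots<m_r\\ m_i\equiv i\bmod 2}}\frac1{m_1^{k_1}\cdots m_r^{k_r}},
\end{equation*}
defined for admissible $\kk$, that is, for $k_r\geq2$. Their computations suggest the dimensions
\begin{equation}\label{1-3}
1,\ 0,\ 1,\ 1,\ 2,\ 2,\ 4,\ 5,\ 9,\ 10,\ 19,\ 23,\ 42,\ 49,\ 91,\ 110
\end{equation}
in weights $0,\ldots,15$. They also conjectured that the span of these numbers contains all multiple zeta values. Xu and Zhao \cite{XZ} studied the ramification of the motivic versions $T^\mot(\kk)$.

Chapoton \cite{Ch} joined the two theories by the iterated integrals
\begin{equation}\label{1-4}
Z_c(\kk)=\int_0^1\omega_1\omega_0^{k_1-1}\cdots\omega_1\omega_0^{k_r-1},
\qquad \omega_0=\frac{dz}{z},\quad \omega_1=\frac{dz}{1-z}-\frac{c\,dz}{1-cz},
\end{equation}
for which $Z_0(\kk)=\zeta(\kk)$ and $Z_{-1}(\kk)=T(\kk)$. He asked for the dimension of the $\QQ$-vector space $\XX_n$ spanned by the $2^{n-2}$ functions $c\mapsto Z_c(\kk)$ of weight $n$. He proved the duality relations, found further relations numerically from weight $7$ on, and predicted
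\begin{equation*}
\dim\XX_n=1,\ 1,\ 3,\ 4,\ 9,\ 13,\ 28,\ 40\qquad(n=2,\ldots,9).
\end{equation*}
We know of no exponential lower bound for $\dim\XX_n$ in the literature, and of no upper bound with base less than $2$.

In this paper we regard $\XX_n$ as the span of the special values of a multiple version of \eqref{1-2}, and prove
\begin{equation}\label{1-5}
1.575^n\leq\dim\XX_n\leq1.826^n
\end{equation}
for all large $n$. Duality alone leaves at least $2^{n-3}$ generators, so the true dimension is exponentially smaller than duality would indicate.

The lower bound comes from an exact formula. Let
\begin{equation}\label{1-6}
W(x)=x+\tfrac12\bigl(W(x)^2+W(x^2)\bigr)=x+x^2+x^3+2x^4+3x^5+6x^6+\cdots
\end{equation}
be the generating function of the Wedderburn--Etherington numbers, and put
\begin{equation}\label{1-7}
\sum_{m\geq0}w_mx^m=\frac1{1-W(x)}=1+x+2x^2+4x^3+9x^4+20x^5+46x^6+\cdots.
\end{equation}
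We show that $w_m$ is the dimension of the part of $\XX_{2m}$ of maximal polylogarithmic depth. It is also the dimension of the span of the $T^\mot(\kk)$ of weight $4m$ and depth $2m$, modulo $\zeta^\mot(2)$ and lower depth. The latter fact is one case of a formula for all even weights and even depths. We do not obtain the full dimension of either space, and the conjecture of Kaneko and Tsumura on multiple zeta values remains open.

In Section \ref{sec-2}, we state two algebraic lemmas on which the bounds rest.

In Section \ref{sec-3}, we define the zeta-functions (see Definition \ref{def-xi}) and expand their special values in multiple polylogarithms (see Theorem \ref{thm-exp}).

In Section \ref{sec-4}, we deduce the upper bound in \eqref{1-5} from a symmetry of this expansion (see Theorem \ref{thm-upper}).

In Section \ref{sec-5}, we determine the part of maximal depth and obtain the lower bound (see Theorem \ref{thm-top} and Corollary \ref{cor-X}).

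In Section \ref{sec-6}, we treat motivic multiple $T$-values (see Theorem \ref{thm-T} and Corollaries \ref{cor-T1} and \ref{cor-T2}).

Section \ref{sec-7} contains the proofs of the two lemmas.

\section{Preliminaries}\label{sec-2}

The weight of a word in $\QQ\langle A,B\rangle$ is its length, and its depth is its degree in $B$. We write $\langle F,w\rangle$ for the coefficient of a word $w$ in $F$, and put
\[
w_\kk=A^{k_r-1}B\cdots A^{k_1-1}B.
\]
For a Lie polynomial $R$ in $A,B$, let $d_R$ be the derivation with $d_RA=0$ and $d_RB=[B,R]$. We define
\begin{equation*}
R*R'=d_RR'+d_{R'}R,\qquad H_R(F)=RF+d_RF.
\end{equation*}
The product $*$ is commutative and preserves the space of Lie polynomials. Put
\begin{equation*}
R_0=[B,A],\qquad R_j=[B,(\ad A)^{2j}B]\quad(j\geq1).
\end{equation*}
Let $\MM_0$ be the algebra generated by $R_0$ under $*$, and let $\MM_+$ be the one generated by $R_1,R_2,\ldots$. In what follows $\MM$ is either of them, and its generators are those just named. We denote by $\WW(\MM)$ the image of the linear map
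\begin{equation}\label{2-1}
\bigoplus_{r\geq0}\MM^{\otimes r}\longrightarrow\QQ\langle A,B\rangle,\qquad
P_1\otimes\cdots\otimes P_r\longmapsto H_{P_1}\cdots H_{P_r}(1).
\end{equation}

The next two lemmas are proved in Section \ref{sec-7}.

\begin{lemma}\label{lm-free}
The algebra $\MM$ is the free commutative nonassociative algebra on its generators, and the map \eqref{2-1} is injective.
\end{lemma}

\begin{lemma}\label{lm-growth}
Let $\fg$ be the free Lie algebra on two generators of degree $1$. Let $\fg_{\mathrm{ev}}$ be its part of even degree and $U$ its enveloping algebra. Suppose that a graded subalgebra $\fh$ contains one of the generators and satisfies $[\fg_{\mathrm{ev}},\fh]\subset\fh$. Then
\[
\dim(U/\fh U)_n\leq140\,(10/3)^{n/2}\qquad(n\geq0).
\]
\end{lemma}

A monomial in a free commutative nonassociative algebra is a generator or an unordered pair of monomials. Hence Lemma \ref{lm-free} gives the following.

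\begin{corollary}\label{cor-count}
The part of $\WW(\MM_0)$ of weight $2m$ has dimension $w_m$. The part of $\WW(\MM_+)$ of weight $2n$ and depth $2m$ has dimension $y_{n,m}$, where
\begin{equation}\label{2-2}
\sum_{n,m\geq0}y_{n,m}x^nv^m=\frac1{1-Y(x,v)},\qquad
Y(x,v)=\frac{x^2v}{1-x}+\frac{Y(x,v)^2+Y(x^2,v^2)}2
\end{equation}
and $Y(0,0)=0$.
\end{corollary}

\begin{lemma}\label{lm-adm}
A homogeneous element $F\in\WW(\MM)$ of positive weight is determined by the coefficients $\langle F,w_\kk\rangle$ with $\kk$ admissible.
\end{lemma}

\begin{proof}
The element $F$ is a polynomial in Lie elements of weight at least $2$. It is therefore killed by the derivation $A\mapsto1$, $B\mapsto0$ and by the derivation $A\mapsto0$, $B\mapsto1$. These are adjoint to the shuffle products with $A$ and with $B$. The shuffle algebra is the polynomial ring in $A$ and $B$ over the span of $1$ and the admissible $w_\kk$, and the assertion follows.
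\end{proof}

We now add a letter $C$. Let $\rho:\QQ\langle A,B,C\rangle\to\QQ\langle A,B\rangle$ be the substitution $C=0$. Let $\partial$ and $V_R$ be the derivations
\begin{equation*}
\partial:(A,B,C)\mapsto(0,[B,C],0),\qquad V_R:(A,B,C)\mapsto(0,0,R),
\end{equation*}
and put
\[
K(F)=CF+\partial F.
\]
Then $K$ raises the degree in $C$ by one, and $V_R$ lowers it by one.

\begin{lemma}\label{lm-bal}
Let $u$ run over the products of the operators $K$ and $V_R$, with $R$ a generator of $\MM$, in which exactly half of the factors are $K$. Then the elements $u(1)$ span $\WW(\MM)$.
\end{lemma}

\begin{proof}
The commutator $\widetilde H_R=[V_R,K]$ is the sum of left multiplication by $R$ and the derivation $(A,B,C)\mapsto(0,[B,R],-\partial R)$. Thus it preserves the degree in $C$ and extends $H_R$. The commutator $[V_{R'},\widetilde H_R]$ is a derivation which kills $A$ and $B$ and sends $C$ to $-d_{R'}R-d_RR'$. Hence
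\begin{equation}\label{2-3}
[V_R,K]=\widetilde H_R,\qquad [V_{R'},\widetilde H_R]=-V_{R*R'}.
\end{equation}
It follows that every $\widetilde H_P$ with $P\in\MM$ is a linear combination of products $u$ as in the statement. So $\WW(\MM)$ lies in the span of the $u(1)$.

Conversely, consider the span of all elements obtained from $1$ by applying $K$ and the $\widetilde H_P$ $(P\in\MM)$. By \eqref{2-3} and $V_P(1)=0$, it is stable under every $V_P$ $(P\in\MM)$. So it contains each $u(1)$. Its part of degree $0$ in $C$ is $\WW(\MM)$.
\end{proof}

\begin{remark}
The relations \eqref{2-3} have the same form as those between the kinetic energy and potentials under the Poisson bracket. A free commutative nonassociative algebra appears for this reason in the Lie algebra of classical mechanics of McLachlan and Murua \cite{MM}. Lemma \ref{lm-free} says that our particular generators satisfy no further relation.
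\end{remark}

\section{Multiple Arakawa--Kaneko zeta-functions associated with $\GL_2(\mathbb{C})$}\label{sec-3}

The substitution in \eqref{1-1} satisfies $g1=0$ and $g\infty=1$. Up to a scalar, the matrices with this property are
\[
g_c=\begin{pmatrix}1&-1\\1&-c\end{pmatrix}\qquad(c\neq1).
\]
We take $c$ real and less than $1$. Then $z=g_ce^t$ maps $(0,\infty)$ onto $(0,1)$, and
\begin{equation}\label{3-1}
\omega_1=dt,\qquad \omega_0=\Bigl(\frac1{j_N(g_c,e^t)}-\frac c{j_D(g_c,e^t)}\Bigr)dt.
\end{equation}
For any index $\kk$, let $L_c(\kk;z)$ be the integral \eqref{1-4} taken from $0$ to $z$. The leftmost form is integrated first.

\begin{definition}\label{def-xi}
For $\mathrm{Re}\,s>0$, we define
\begin{equation*}
\xi(\kk;s;g_c)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}L_c(\kk;g_ce^t)
\Bigl(\frac1{j_N(g_c,e^t)}-\frac c{j_D(g_c,e^t)}\Bigr)dt.
\end{equation*}
\end{definition}

\begin{example}
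For $c=0$ we recover \eqref{1-1}. For $c=-1$ the last factor is $1/\sinh t$, and we obtain the function $\psi(\kk;s)$ of \cite{KT2,KT3}. In depth one, $L_c(k;z)=\Li_k(z)-\Li_k(cz)$. So for $c\neq0$ the function $\xi(k;s;g_c)$ is a linear combination of the values at $y=1$ and the finite parts at $y=0$ of $\xi_D(k,s;y,0;g)$, for $g=g_c$ and $g=\mathrm{diag}(c,1)g_c$.
\end{example}

\begin{lemma}\label{lm-span}
The functions $c\mapsto\xi(\kk;m;g_c)$ with $m\in\mathbb{Z}_{\geq1}$ and $|\kk|+m=n$ span $\XX_n$.
\end{lemma}

\begin{proof}
By \eqref{3-1}, we have $\xi(\kk;m;g_c)=\int_0^1L_c(\{1\}^{m-1};z)L_c(\kk;z)\,\omega_0$. This lies in $\XX_n$ by the shuffle product. For $m=1$ it equals $Z_c(k_1,\ldots,k_{r-1},k_r+1)$.
\end{proof}

These functions are analytic for $c<1$, so it is enough to study them on $(0,1)$. Let $\mathcal{Z}_n$ be the $\QQ$-span of the multiple zeta values of weight $n$, with $\mathcal{Z}_0=\QQ$. Let $V$ be the derivation
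\begin{equation}\label{3-2}
V:(A,B,C)\mapsto(0,\,0,\,[A+B,C-B]).
\end{equation}
Since $[A+B,C-B]=R_0+[A+B,C]$, the derivation $V-V_{R_0}$ preserves the degree in $C$. For an index $\bl=(l_1,\ldots,l_p)$, we put
\[
u_\bl=(-1)^p\,V^{l_p-1}K\cdots V^{l_1-1}K.
\]
For the empty index we put $u_\emptyset=1$ and $\Li_\emptyset=1$.

\begin{theorem}\label{thm-exp}
There is a series $G_0\in\mathbb{R}\langle\!\langle A,B\rangle\!\rangle$ with constant term $1$, whose coefficients of weight $n$ lie in $\mathcal{Z}_n$, such that
\begin{equation}\label{3-3}
(-1)^rZ_c(\kk)=\sum_{|\bl|\leq|\kk|}\bigl\langle\rho\,u_\bl(G_0),w_\kk\bigr\rangle\,\Li_\bl(c)
\qquad(0<c<1)
\end{equation}
for every admissible index $\kk$ of depth $r$.
\end{theorem}

\begin{proof}
Attach the letters $e_0=A$, $e_1=B$, $e_2=C-B$ to the points $0$, $1$, $1/c$. Let $I(a_1,\ldots,a_n)$ be the iterated integral of the forms $dz/(z-a_i)$ from $a_0=0$ to $a_{n+1}=1$. We regularize it by the shuffle product with $I(0)=I(1)=0$. Let $\Psi_c$ be the series in which $I(a_1,\ldots,a_n)$ is the coefficient of the word attached to $a_n,\ldots,a_1$. Since $\omega_1=-dz/(z-1)+dz/(z-1/c)$, we have $\langle\rho\Psi_c,w_\kk\rangle=(-1)^rZ_c(\kk)$.

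We use the differential formula
\[
dI(a_1,\ldots,a_n)=\sum_{i=1}^nI(a_1,\ldots,\widehat{a_i},\ldots,a_n)
\bigl(d\log(a_{i+1}-a_i)-d\log(a_{i-1}-a_i)\bigr),
\]
where $d\log0=0$ (see \cite{Go,HIST}). It extends from convergent to regularized integrals, because both sides are derivations for the shuffle product and vanish on the letters $0$ and $1$. It reads
\[
d\Psi_c=\bigl(S_1\,d\log(1/c-1)+S_0\,d\log(1/c)\bigr)\Psi_c,
\]
where $S_1F=e_2F+\delta_1F$ and $S_0F=-Fe_2+\delta_0F$. Here $\delta_i$ is the derivation with $e_i\mapsto[e_i,e_2]$ and $e_2\mapsto[e_2,e_i]$ which kills the remaining letter.

We have $\delta_1=\partial$, so that $S_1F=KF-BF$. The operator $-S_0-S_1$ is the derivation which kills $e_0,e_1$ and sends $e_2$ to $[e_0+e_1,e_2]$. So it equals $V$. Left multiplication by $B$ commutes with $K$ and $V$. Therefore $G_c=\exp(B\log(1-c))\Psi_c$ satisfies
\begin{equation}\label{3-4}
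\frac{dG_c}{dc}=\Bigl(\frac Vc-\frac K{1-c}\Bigr)G_c.
\end{equation}
An admissible $w_\kk$ begins with $A$, so it has the same coefficient in $\rho G_c$ as in $\rho\Psi_c$.

The coefficients of $\Psi_c$ are holomorphic for $|c|<1$, and those of words containing $e_2$ vanish at $c=0$. Hence $G_0$ is the generating series of regularized multiple zeta values, and $VG_0=0$. Integrating \eqref{3-4} from $0$, weight by weight, we obtain $G_c=\sum_\bl\Li_\bl(c)\,u_\bl(G_0)$.
\end{proof}

\section{Relations among special values}\label{sec-4}

By \eqref{3-3}, every linear relation among the operators $\rho\,u_\bl$ restricts the space $\XX_n$. The first such relation is $\rho K=0$. The following lemma produces many more from it.

\begin{lemma}\label{lm-par}
Every Lie polynomial in $V$ and $K$ of even degree preserves $\ker\rho$.
\end{lemma}

\begin{proof}
Let $\theta$ be the algebra involution $(A,B,C)\mapsto(A+C,B-C,-C)$. Evaluation on the three letters gives
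\[
\rho\theta=\rho,\qquad\theta\partial\theta=-\partial,\qquad\theta V\theta=-V+\ad(A+B).
\]
Let $f$ be a homogeneous Lie polynomial of even degree, and put $\delta=f(V,\partial)$. Then $f(V,K)$ is the sum of the derivation $\delta$ and a left multiplication. Inner derivations form an ideal, so $\theta\delta\theta-\delta$ is inner. An inner derivation sends $C$ into $\ker\rho$. Thus
\[
\rho\delta(C)=\rho\theta\delta\theta(C)=-\rho\delta(C).
\]
Hence $\delta(C)\in\ker\rho$. This suffices, since $\ker\rho$ is the ideal generated by $C$.
\end{proof}

\begin{theorem}[Upper bound]\label{thm-upper}
For all $n\geq2$, we have $\dim\XX_n\leq520\,(10/3)^{n/2}$.
\end{theorem}

\begin{proof}
Let the two generators of $\fg$ act on $\QQ\langle A,B,C\rangle$ by $V$ and $K$, and put
\[
\fh=\{f\in\fg\mid\rho f=0\}.
\]
This is a graded subalgebra which contains the second generator. For $f\in\fh$ and $f'\in\fg_{\mathrm{ev}}$, we have $\rho ff'=0$, and $\rho f'f=0$ by Lemma \ref{lm-par}. So $[\fg_{\mathrm{ev}},\fh]\subset\fh$. The map $u\mapsto\rho u$ kills $\fh U$. By Lemma \ref{lm-growth}, the operators $\rho\,u_\bl$ with $|\bl|=j$ span a space of dimension at most $140(10/3)^{j/2}$.

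The same bound then holds for the $\QQ$-span $\mathcal{V}_j$ of the functions
\[
\sum_{|\bl|=j}\langle\rho\,u_\bl(w'),w\rangle\,\Li_\bl(c),
\]
where $w,w'$ run over all words in $A,B$. By \eqref{3-3}, we have $\XX_n\subset\sum_{j=0}^n\mathcal{Z}_{n-j}\mathcal{V}_j$. Terasoma \cite{Te} and Deligne--Goncharov \cite{DG} proved that $\dim\mathcal{Z}_i$ is at most the coefficient of $x^i$ in $1/(1-x^2-x^3)$. This is at most $(4/3)^i$. Therefore
\[
\dim\XX_n\leq140\sum_{j=0}^n(10/3)^{j/2}(4/3)^{n-j}\leq520\,(10/3)^{n/2}.\qedhere
\]
\end{proof}

\section{Linear independence of special values}\label{sec-5}

The functions $\Li_\bl(c)$ are linearly independent over $\mathbb{C}$ (see \cite{MPH}). So an element of $\XX_n$ has a unique expansion in them. By its component of depth $p$ we mean the sum of the terms in which $\bl$ has depth $p$.

\begin{theorem}[The part of maximal depth]\label{thm-top}
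Elements of $\XX_n$ have no component of depth greater than $n/2$. For $m\geq1$, the components of depth $m$ of the elements of $\XX_{2m}$ form a $\QQ$-vector space of dimension exactly $w_m$.
\end{theorem}

\begin{proof}
Let $\bl$ have depth $p$. Then $u_\bl$ has $p$ factors $K$ and $|\bl|-p$ factors $V$. Hence all terms of $u_\bl(G_0)$ have degree at least $2p-|\bl|$ in $C$. So $\rho\,u_\bl(G_0)=0$ if $2p>|\bl|$, which proves the first assertion.

If $n=2m$ and $p=m$, only the indices with $|\bl|=2m$ remain in \eqref{3-3}, and only the constant term of $G_0$ contributes. The required dimension is thus the rank of the rational matrix
\[
\bigl(\langle\rho\,u_\bl(1),w_\kk\rangle\bigr)_{\bl,\kk},
\]
where $\bl$ has weight $2m$ and depth $m$, and $\kk$ is admissible of weight $2m$. Counting degrees in $C$ again, we may replace each $V$ by $V_{R_0}$. Products whose rightmost factor is $V_{R_0}$ kill $1$. By Lemma \ref{lm-bal}, the elements $\rho\,u_\bl(1)$ therefore span the part of $\WW(\MM_0)$ of weight $2m$. The rank is $w_m$ by Lemma \ref{lm-adm} and Corollary \ref{cor-count}.
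\end{proof}

\begin{example}
For $m=1$ we have $Z_c(2)=\zeta(2)-\Li_2(c)$. For $m=2$ we have
\[
\rho\,u_{(1,3)}(1)=2R_0^2,\qquad\rho\,u_{(2,2)}(1)=R_0^2+[[B,R_0],A].
\]
Taking the coefficients of $AABB$ and $ABAB$, we obtain, modulo depth at most $1$,
\[
Z_c(1,3)\equiv-\Li_{2,2}(c),\qquad Z_c(2,2)\equiv3\Li_{2,2}(c)+2\Li_{1,3}(c).
\]
This agrees with the shuffle relation $Z_c(2)^2=4Z_c(1,3)+2Z_c(2,2)$.
\end{example}

\begin{corollary}\label{cor-X}
For all large $n$, we have $1.575^n\leq\dim\XX_n\leq1.826^n$. For the $\QQ$-span of the real numbers $\xi(\kk;m;g_c)$ with $|\kk|+m=n$, the upper bound holds for every $c<1$, and the lower bound holds for all but countably many $c<1$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem \ref{thm-upper}, since $\sqrt{10/3}<1.826$.

If $W$ converges at $x>0$, then \eqref{1-6} gives $1-2x-W(x^2)=(1-W(x))^2\geq0$. But $2x+x^2+x^4+x^6+2x^8>1$ at $x=0.403$. So $W$ diverges there, and $\limsup w_m^{1/m}\geq1/0.403>1.575^2$. By \eqref{1-7}, we have $w_{a+b}\geq w_aw_b$. By Fekete's lemma, this upper limit is a limit. Theorem \ref{thm-top} now gives the lower bound in even weight. Multiplication by $Z_c(3)$ embeds $\XX_{n-3}$ in $\XX_n$, which gives it in odd weight.

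The last assertion follows from Lemma \ref{lm-span}, since each of the countably many nonzero elements of $\bigcup_n\XX_n$ has only countably many zeros.
\end{proof}

\section{Multiple $T$-values}\label{sec-6}

We now put $c=-1$, so that $e_0=A$, $e_1=B$ and $e_2=C-B$ are attached to $0$, $1$ and $-1$. The motivic Galois action takes the place of the differential equation \eqref{3-4}.

Let $\mathcal{H}$ be the algebra of motivic alternating multiple zeta values, which is an integral domain, and put $\mathcal{A}=\mathcal{H}/\zeta^\mot(2)\mathcal{H}$. The element $T^\mot(\kk)\in\mathcal{H}$ is the motivic iterated integral \eqref{1-4} with $c=-1$. We use the following results of Deligne--Goncharov \cite{DG} and Deligne \cite{De} (see also Glanois \cite{Gl}).

\begin{enumerate}
\item The space $\mathcal{A}$ is the graded dual of the free associative algebra on generators $\sigma_1,\sigma_3,\sigma_5,\ldots$, where $\sigma_i$ has weight $i$. The classes of depth at most $d$ span the annihilator of the words of length greater than $d$. Thus $\gr_d\mathcal{A}$ is dual to the span of the words of length $d$.

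\item The class of the iterated integral attached to a word $w$ in $e_0,e_1,e_2$ takes the value $\langle u(1),w\rangle$ on $u$. Here $\sigma_i$ acts as the sum of left multiplication by a Lie polynomial $\psi_i$ of weight $i$ and the derivation
\[
(e_0,e_1,e_2)\mapsto(0,[e_1,\psi_i],[e_2,\overline{\psi}_i]),
\]
where the bar exchanges $e_1$ and $e_2$.

\item The generators can be normalized so that $\psi_1=e_2$ and, for $i\geq3$,
\[
\psi_i\equiv(\ad e_0)^{i-1}\bigl(e_1+(2^{1-i}-1)e_2\bigr)
\]
modulo terms of degree at least $2$ in $e_1,e_2$.
\end{enumerate}

The generator $\sigma_1$ is dual to $\log2$ and measures the ramification at $2$. By the component of level $a$ of an element of $\gr_d\mathcal{A}$, we mean its restriction to the words containing $\sigma_1$ exactly $a$ times. Let $\mathcal{T}_n\subset\mathcal{H}$ be the span of the $T^\mot(\kk)$ of weight $n$. Let $\mathcal{T}_{n,d}\subset\gr_d\mathcal{A}$ be the span of the classes of those of weight $n$ and depth $d$.

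\begin{theorem}[The maximally ramified part]\label{thm-T}
Elements of $\mathcal{T}_{n,d}$ have no component of level greater than $d/2$. For all $n,m\geq1$, the components of level $m$ of the elements of $\mathcal{T}_{2n,2m}$ form a space of dimension exactly $y_{n,m}$, the number defined by \eqref{2-2}.
\end{theorem}

\begin{proof}
Let $\kk$ be admissible of depth $d$, and let $u$ be a word of length $d$ containing $\sigma_1$ exactly $a$ times. The value of $T^\mot(\kk)$ on $u$ is $(-1)^d\langle\rho\,u(1),w_\kk\rangle$.

We have $\sigma_1F=KF-BF$, and left multiplication by $B$ commutes with every $\sigma_i$. Since $w_\kk$ begins with $A$, we may replace $\sigma_1$ by $K$. Each factor of $u$ raises the total degree in $B$ and $C$ by at least one. So we may also replace each $\psi_i$ with $i\geq3$ by the term displayed in (3).

Let $i=2j+1\geq3$ and $\kappa_i=2-2^{1-i}$. Then $\rho\psi_i=-\rho\overline\psi_i=\kappa_i(\ad A)^{2j}B$. The operator $\sigma_i$ lowers the degree in $C$ by at most one. The part which lowers it is the derivation that kills $A$ and $B$ and sends $C=e_1+e_2$ to
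\[
[B,\rho\psi_i]+[-B,\rho\overline\psi_i]=2\kappa_iR_j.
\]
This derivation is $2\kappa_iV_{R_j}$.

It follows that all terms of $u(1)$ have degree at least $a-(d-a)$ in $C$, which proves the first assertion. If $d=2a$, then $\rho\,u(1)$ is obtained by replacing each $\sigma_{2j+1}$ $(j\geq1)$ by $2\kappa_{2j+1}V_{R_j}$. By Lemma \ref{lm-bal}, these elements, for $u$ of weight $2n$ and length $2m$, span the part of $\WW(\MM_+)$ of weight $2n$ and depth $2m$. The second assertion follows from Lemma \ref{lm-adm} and Corollary \ref{cor-count}.
\end{proof}

\begin{corollary}\label{cor-T1}
For all $m\geq1$, we have $\dim\mathcal{T}_{4m,2m}=w_m$.
\end{corollary}

\begin{proof}
A word of length $2m$ and weight $4m$ contains $\sigma_1$ at least $m$ times. So an element of $\mathcal{T}_{4m,2m}$ equals its component of level $m$. Only the generator $R_1$ contributes to $y_{2m,m}$, and hence $y_{2m,m}=w_m$.
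\end{proof}

\begin{corollary}\label{cor-T2}
For all large $n$, we have $\dim\mathcal{T}_n\geq1.433^n$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-T}, $\dim\mathcal{T}_{2n}$ is at least the coefficient of $x^n$ in $1/(1-Y(x))$, where
\[
Y(x)=Y(x,1)=x^2+x^3+2x^4+2x^5+\cdots.
\]
If $Y$ converges at $x>0$, then \eqref{2-2} gives
\[
1-\frac{2x^2}{1-x}-Y(x^2)=(1-Y(x))^2\geq0.
\]
At $x=0.4868$ we have $2x^2/(1-x)>0.9235$, and the four displayed terms give $Y(x^2)>0.0772$. So $Y$ diverges there. Since $1/0.4868>1.433^2$, we conclude as in Corollary \ref{cor-X}, using multiplication by $T^\mot(3)$ in odd weight.
\end{proof}

\begin{remark}
The dimensions for all motivic multiple zeta values and for all motivic alternating multiple zeta values grow at the rates $1.324\ldots$ and $1.618\ldots$, respectively. The table \eqref{1-3} suggests a rate near $1.5$ for multiple $T$-values. Corollary \ref{cor-T2} is a statement about motivic values. It would hold for the real numbers $T(\kk)$ if the period map on $\mathcal{H}$ is injective, as is conjectured.
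\end{remark}

\section{Proofs of Lemmas \ref{lm-free} and \ref{lm-growth}}\label{sec-7}

We expand iterated derivations in planar rooted trees. This is the usual description of free post-Lie algebras by left grafting (see \cite{ML,AEM}, and \cite{BK} for the connection with the derivations $d_R$). The main step is Lemma \ref{lm-forest}.

All trees and forests are planar and rooted. For $\MM_0$, every vertex has the label $0$. For $\MM_+$, every vertex has a label $j\geq1$. We define a Lie polynomial $E_\tau$ for each tree $\tau$ recursively. Let the root have label $j$ and branches $\tau_1,\ldots,\tau_h$, from left to right. For $I=\{i_1<\cdots<i_a\}\subset\{1,\ldots,h\}$, put
\[
B_I=[\cdots[[B,E_{\tau_{i_1}}],E_{\tau_{i_2}}],\ldots,E_{\tau_{i_a}}],
\]
and set
\begin{equation}\label{7-1}
E_\tau=
\begin{cases}
[B_{\{1,\ldots,h\}},A]&(j=0),\\[1mm]
\displaystyle\sum_{I\sqcup I'=\{1,\ldots,h\}}[B_I,(\ad A)^{2j}B_{I'}]&(j\geq1).
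\end{cases}
\end{equation}
A single vertex with label $j$ gives $R_j$. By the Leibniz rule and induction,
\begin{equation}\label{7-2}
d_{E_\sigma}E_\tau=\sum_{v\in\tau}E_{\sigma\searrow_v\tau},
\end{equation}
where $\sigma\searrow_v\tau$ is obtained by attaching $\sigma$ at $v$ as the leftmost branch.

For a forest $\phi=(\tau_1,\ldots,\tau_r)$, put $E_\phi=E_{\tau_1}\cdots E_{\tau_r}$. Let $n_v$ be the number of vertices of the subtree rooted at $v$, and put $\pi(\phi)=\sum_{v\in\phi}n_v$.

\begin{lemma}\label{lm-forest}
In each of the two cases, the elements $E_\phi$ are linearly independent.
\end{lemma}

\begin{proof}
The depth of $E_\phi$ determines the number $m$ of vertices, so we fix $m$. In depth $d$, we identify the word $A^{a_0}BA^{a_1}\cdots BA^{a_d}$ with the commutative monomial $x_0^{a_0}\cdots x_d^{a_d}$. If a factor of a product contains the letters $B$ numbered $p+1,\ldots,q$, then applying $\ad A$ to that factor amounts to multiplication by $x_p-x_q$.

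Expand all the brackets in $E_\phi$ except those with $A$, and call the resulting terms \emph{arrangements}. In an arrangement, the letters $B$ coming from the subtree at $v$ are consecutive. We call them the \emph{block} of $v$. The \emph{standard} arrangement is the one which takes, at every vertex, the term
\[
[BE_{\tau_1}\cdots E_{\tau_h},A]\qquad\text{or}\qquad B\,(\ad A)^{2j}(BE_{\tau_1}\cdots E_{\tau_h}).
\]

Number the vertices $1,\ldots,m$ in preorder, so that a vertex precedes its branches and these are read from left to right. Let $j_i$ be the label of the vertex $i$. We define
\begin{equation*}
\mu_\phi=\prod_{i=1}^mx_{i+n_i-1}\quad\text{for }\MM_0,\qquad
\mu_\phi=\prod_{i=1}^mx_{2i-1}^{2j_i-1}x_{2(i+n_i-1)}\quad\text{for }\MM_+.
\end{equation*}
The last vertex of the subtree at $i$ is $i+n_i-1$. Thus $\mu_\phi$ records the labels and the number of subtrees ending at each vertex, and so it determines $\phi$.

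We claim that if $\pi(\chi)\leq\pi(\phi)$ and $\mu_\phi$ occurs in an arrangement of a forest $\chi$, then this arrangement is standard and $\chi=\phi$. The monomial $\mu_\phi$ does occur in the standard arrangement of $\phi$, with coefficient $1$ or $\prod_i(-2j_i)$. So the claim implies the lemma: in a nontrivial relation, choose a forest $\phi$ with nonzero coefficient and maximal $\pi(\phi)$, and take the coefficient of $\mu_\phi$.

First consider $\MM_0$. An arrangement of $\chi$ equals $\pm\prod_v(x_{q_v}-x_{p_v})$, where the block of $v$ occupies the positions $p_v+1,\ldots,q_v$. Let $b_v$ be the position of the letter $B$ of $v$ itself. The $b_v$ are $1,\ldots,m$ in some order. We have $q_v\leq b_v+n_v-1$, with equality only if this letter comes first in the block. So for any monomial in the arrangement, the sum of the indices of its variables, with multiplicity, is at most
\[
\frac{m(m-1)}2+\pi(\chi).
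\]
Equality holds only for the monomial $\mu_\chi$ of the standard arrangement. For $\mu_\phi$ the sum is $m(m-1)/2+\pi(\phi)$, and the claim follows.

Next consider $\MM_+$. Now every block has even length. An arrangement of $\chi$ equals
\[
\pm\prod_v(x_{p_v}-x_{q_v})^{2j_v},
\]
where $p_v+1,\ldots,q_v$ are the positions occupied by $B_{I'}$ at $v$. The difference $q_v-p_v$ is odd and at most $2n_v-1$, with equality only if $I=\emptyset$. In particular, each of the $m$ factors involves one variable of odd index and one of even index.

Suppose that $\mu_\phi$ occurs in this product. It contains all $m$ variables of odd index, each with an odd exponent. So these variables belong to distinct factors, and each factor contributes an odd power of its variable of even index. The total degree of $\mu_\phi$ in the variables of even index is $m$. Hence all these powers are $1$. Summing the even index minus the odd index over the factors, we obtain
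\[
2\pi(\phi)-m=\sum_v\pm(q_v-p_v)\leq\sum_v(2n_v-1)=2\pi(\chi)-m,
\]
where the sign is $+$ exactly when $p_v$ is odd. Equality must hold. Therefore $I=\emptyset$ at every vertex, and the $p_v$ are odd and distinct.

We now descend from the roots. Suppose that the block of $v$ is preceded by an even number of letters $B$, as is true for a root. Since $p_v$ is odd, the letter $B_\emptyset=B$ of $v$ comes first in the block. Assume that, in the chosen term of $B_{I'}$, some branch stands to the left of the other letter $B$ of $v$. Let $v'$ be the root of the leftmost such branch. Its block is preceded by $p_v$ letters. Since $p_v$ and $p_{v'}$ are both odd, the letter $B_\emptyset$ of $v'$ must come last in that block. Then $p_{v'}=p_v$, which is impossible.

So the term chosen at $v$ is standard, and the blocks of its branches are again preceded by even numbers of letters. By induction the arrangement is standard. The monomial taken from it is then $\mu_\chi$, and hence $\chi=\phi$.
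\end{proof}

\begin{proof}[Proof of Lemma \ref{lm-free}]
Put $P\triangleright P'=d_PP'$. Every tree with more than one vertex arises in exactly one way by attaching a tree $\sigma$ as the leftmost branch at the root of a tree $\tau$. This gives a bijection between trees and nonassociative monomials in the generators. If $v$ has distance $a$ from the root of $\tau$, then
\[
\pi(\sigma\searrow_v\tau)=\pi(\sigma)+\pi(\tau)+(a+1)|\sigma|,
\]
where $|\sigma|$ is the number of vertices of $\sigma$. By \eqref{7-2} and induction, the $\triangleright$-monomial corresponding to $\tau$ equals $E_\tau$ plus a combination of elements $E_{\tau'}$ with $|\tau'|=|\tau|$ and $\pi(\tau')>\pi(\tau)$. By Lemma \ref{lm-forest}, the $\triangleright$-monomials are linearly independent.

Now $P*P'=P\triangleright P'+P'\triangleright P$. So a $*$-monomial is a sum, with positive coefficients, of the $\triangleright$-monomials that have the same underlying commutative monomial. Distinct commutative monomials give sums with disjoint supports. This proves the first assertion.

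By \eqref{7-2}, the space $\MM$ lies in the span of the $E_\tau$, and the derivations $d_P$ $(P\in\MM)$ preserve the number of trees in a forest. Hence $H_{P_1}\cdots H_{P_r}(1)$ equals $P_1\cdots P_r$ plus a combination of elements $E_\phi$ with fewer than $r$ trees. By Lemma \ref{lm-forest}, the map \eqref{2-1} is injective.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm-growth}]
Adding to $\fh$ all elements of degree greater than $n$ changes neither the hypotheses nor $(U/\fh U)_n$. So we may assume that $\beta_i=\dim\fg_i/\fh_i$ vanishes for large $i$. The sum $\mathfrak{p}=\fh+\fg_{\mathrm{ev}}$ is a subalgebra. By the Poincar\'e--Birkhoff--Witt theorem, the Hilbert series of $U/\mathfrak{p}U$ and $U/\fh U$ are
\[
N(x)=\prod_{i\ \mathrm{odd}}(1-x^i)^{-\beta_i},\qquad
M(x)=N(x)Q(x),\quad\text{where }Q(x)=\prod_{i\ \mathrm{even}}(1-x^i)^{-\beta_i}.
\]
They converge for $0\leq x<1$. We denote even and odd parts by the subscripts $+$ and $-$. Then
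\begin{equation}\label{7-3}
N_+(x)^2-N_-(x)^2=N(x)N(-x)=N(x^2).
\end{equation}
Both quotients are right $U$-modules generated by the class of $1$, and one generator of $\fg$ kills this class. So the dimension is at most $1$ in degree $1$, and it at most doubles from each degree to the next. In particular,
\begin{equation}\label{7-4}
N_-\leq x(2N_+-1),\qquad M_+\leq1+2xM_-\qquad(0\leq x<1).
\end{equation}

We first bound $N(0.3)$. Write $N=\sum_i\nu_ix^i$. If $\beta_1=0$, then $N=1$. If $\beta_1=1$, then the product formula gives
\[
\nu_1=\nu_2=1,\quad\nu_3=\nu_4=1+\beta_3,\quad\nu_6=\nu_5+\tfrac12\beta_3(\beta_3+1).
\]
From $\nu_{i+1}\leq2\nu_i$ we obtain $\beta_3\leq1$, $\nu_5\leq4$, and $\nu_i\leq5\cdot2^{i-6}$ for $i\geq6$. Hence in either case, for $0\leq z\leq0.3$,
\[
N(z)\leq1+z+z^2+2z^3+2z^4+4z^5+\frac{5z^6}{1-2z}<1.48.
\]

By \eqref{7-3} and \eqref{7-4}, for $0\leq x\leq\sqrt{0.3}$ we have
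\[
N_+(x)^2\leq1.48+0.3\,(2N_+(x)-1)^2.
\]
This excludes the value $N_+(x)=2.8$, since $7.84>7.828$. As $N_+$ is continuous and $N_+(0)=1$, we have $N_+<2.8$ on the whole interval.

Now let $x=\sqrt{0.3}$. By \eqref{7-4},
\[
N_+-2xN_-\geq0.6-0.2N_+>0.04,\qquad Q\,(N_+-2xN_-)=M_+-2xM_-\leq1.
\]
Thus $Q<25$. Also $N\leq2N_+<5.6$ by \eqref{7-3}. Therefore $M(\sqrt{0.3})<140$, and the bound on the coefficient of $x^n$ follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEM} M.~J.~H. Al-Kaabi, K. Ebrahimi-Fard and D. Manchon, Post-Lie-Magnus expansion and BCH-recursion, arXiv:2108.11103.

\bibitem{AK} T. Arakawa and M. Kaneko, Multiple zeta values, poly-Bernoulli numbers, and related zeta functions, Nagoya Math. J. \textbf{153} (1999), 189--209.

\bibitem{BK} A. Burmester and U. K\"uhn, On post-Lie structures for free Lie algebras, arXiv:2504.19661.

\bibitem{Ch} F. Chapoton, Multiple $T$-values with one parameter, arXiv:2108.08534.

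\bibitem{De} P. Deligne, Le groupe fondamental unipotent motivique de $\mathbb{G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$, Publ. Math. IH\'ES \textbf{112} (2010), 101--141.

\bibitem{DG} P. Deligne and A.~B. Goncharov, Groupes fondamentaux motiviques de Tate mixte, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 1--56.

\bibitem{Gl} C. Glanois, Motivic unipotent fundamental groupoid of $\mathbb{G}_m\setminus\mu_N$ for $N=2,3,4,6,8$ and Galois descents, arXiv:1411.4947.

\bibitem{Go} A.~B. Goncharov, Multiple polylogarithms and mixed Tate motives, arXiv:math/0103059.

\bibitem{HIST} M. Hirose, K. Iwaki, N. Sato and K. Tasaka, Duality/sum formulas for iterated integrals and their application to multiple zeta values, J. Number Theory \textbf{195} (2019), 72--83.

\bibitem{MPH} Hoang Ngoc Minh, M. Petitot and J. van der Hoeven, Shuffle algebra and polylogarithms, Discrete Math. \textbf{225} (2000), 217--230.

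\bibitem{KT1} M. Kaneko and H. Tsumura, Multi-poly-Bernoulli numbers and related zeta functions, Nagoya Math. J. \textbf{232} (2018), 19--54.

\bibitem{KT2} M. Kaneko and H. Tsumura, Zeta functions connecting multiple zeta values and poly-Bernoulli numbers, in Various Aspects of Multiple Zeta Functions, Adv. Stud. Pure Math. \textbf{84}, 2020.

\bibitem{KT3} M. Kaneko and H. Tsumura, On a variant of multiple zeta values of level two, arXiv:1903.03747.

\bibitem{KoT} Y. Komori and H. Tsumura, On Arakawa--Kaneko zeta-functions associated with $\GL_2(\mathbb{C})$ and their functional relations, arXiv preprint, 2016.

\bibitem{MM} R.~I. McLachlan and A. Murua, The Lie algebra of classical mechanics, arXiv:1905.07554.

\bibitem{ML} H. Munthe-Kaas and A. Lundervold, On post-Lie algebras, Lie--Butcher series and moving frames, arXiv:1203.4738.

\bibitem{Te} T. Terasoma, Mixed Tate motives and multiple zeta values, Invent. Math. \textbf{149} (2002), 339--369.

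\bibitem{XZ} C. Xu and J. Zhao, Ramified and unramified motivic multiple $t$-, $T$- and $S$-values, arXiv:2310.16041.

\end{thebibliography}

\end{document}
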